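\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,stmaryrd,enumitem}
\usepackage[margin=3cm]{geometry}
\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{leftmargin=*}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\ttr}{\tau_{\rm tr}}
\newcommand{\rrec}{\rho^{\rm rec}_{N}}

\begin{document}
\title[FEP in Higher Dimensions: A Parity-Dependent Threshold]{Facilitated Exclusion Process in Higher Dimensions:\\ A Parity-Dependent Threshold for Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

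\begin{abstract}
We consider the facilitated exclusion process (FEP) on the torus $\T_N^d$, $d\ge2$. Kim, Lee and Seo showed that several recurrent classes coexist below density $1-2^{-d}$, and conjectured that the transient regime lasts a time $e^{cN^d}$ at all densities between $1/2$ and $1-2^{-d}$. We determine the density at which the homogeneous active phase stops being transient, and find that it depends on the parity of $N$: it is $1-2^{-d}$ for even $N$, but $1-2^{1-d}$ for odd $N$. On odd two-dimensional tori the threshold is therefore $1/2$, and above it a Bernoulli configuration conditioned to have no empty $2\times2$ square is already recurrent with high probability. In every dimension we show that the empty elementary box is the only finite pattern forbidden in the resulting recurrent class. We also show that, above the threshold, the expected time spent in homogeneous transient states is $e^{o(N^d)}$. Thus the persistence of a homogeneous phase, which would prove the conjecture for even $N$, would refute it for odd $N$.
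\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

\subsection{The Facilitated Exclusion Process and Main Questions}
In the facilitated exclusion process (FEP) on $\T_N^d=(\mathbb Z/N\mathbb Z)^d$, each site holds a particle ($1$) or a hole ($0$). Along every coordinate line, read in either direction, the pattern $110$ turns into $101$ at rate one. The model belongs to the family of conserved lattice gases used to study absorbing-state phase transitions \cite{RPV00}. Some of its jumps cannot be undone, so its state space contains transient states and many recurrent classes.

At density above $1/2$, a well-mixed configuration has jumps available everywhere, and the process is expected to settle into a spatially homogeneous active phase. This article addresses two questions about that phase: \emph{is it a true stationary regime of the finite system or only a transient one, and which configurations does it consist of?}

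\subsection{Known Results and Conjectures}
For $d=1$ both answers are known. Above density $1/2$, the configurations without two adjacent holes form the only recurrent class, and Bernoulli initial data reach it in poly-logarithmic time \cite{BESS20}. See \cite{EM24} for worst-case initial data and \cite{BEKL26} for densities below $1/2$.

The case $d\ge2$ was taken up by Kim, Lee and Seo \cite{KLS26}. For both parities of $N$, they proved that the recurrent class is unique above the density $1-2^{-d}$ and is not unique below it. For even $N$ they also gave a criterion for transience: a configuration is transient if all its lines in one direction have density in $(1/2,3/4)$. They deduced that, from the Bernoulli measure $\nu_\rho$ with $\rho\in(1/2,3/4)$, the hitting time $\ttr$ of the recurrent set is at least $cN/\log N$.

In \cite[Remark 2.6]{KLS26} they raise the problem of extending this bound up to $1-2^{-d}$, state the expectation that an analogous criterion holds for odd $N$, and conjecture that
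\begin{equation}\label{eq:conj}
\lim_{N\to\infty}\mathbb P^N_{\nu_\rho}\bigl[\ttr>e^{cN^d}\bigr]=1
\qquad\text{for every }\rho\in(1/2,\,1-2^{-d})\text{ and some }c=c(\rho,d)>0.
\end{equation}
The reasoning behind \eqref{eq:conj} is that recurrent configurations at these densities should be globally ordered, and that such order should take exponentially long to appear.

\subsection{Our Achievements}
We show that, on odd tori, recurrence does not require order in a whole interval of densities below $1-2^{-d}$. Consider the configurations in which every line parallel to $\bm e_1$ is in its one-dimensional ergodic component, with slightly more than $N/2$ particles or above. For a given particle number they lie in one communicating class, which we call the \emph{bulk class} (Definition \ref{def:bulk}).

\subsubsection*{Main Result 1: The Threshold for Recurrence}
Theorem \ref{thm1} shows that the bulk class is transient below, and recurrent above, the density
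\begin{equation}\label{eq:rrec}
\rrec:=\begin{cases}1-2^{-d}&\text{if $N$ is even},\\ 1-2^{1-d}&\text{if $N$ is odd}.\end{cases}
\end{equation}
In this respect an odd torus behaves like an even torus of one dimension less. The transience criterion and the polynomial lower bound extend to all densities in $(1/2,\rrec)$, and the criterion is false above $\rrec$. For $d=2$ and odd $N$, it is false throughout $(1/2,3/4)$.

\subsubsection*{Main Result 2: Description of the Bulk Class}
No configuration of the bulk class has an empty elementary box, that is, an empty cube of $2^d$ sites. Theorem \ref{thm2} shows that there is no other local constraint. This is the analogue in dimension $d$ of the one-dimensional rule that no two holes are adjacent. For $d=2$, Theorem \ref{thm3} shows that a typical configuration without empty boxes belongs to the bulk class. On an odd two-dimensional torus, a Bernoulli configuration of density above $1/2$ is therefore transient only because of its empty $2\times2$ squares.

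\subsubsection*{Main Result 3: A Sub-Volume Bound for the Homogeneous Transient Regime}
Above $\rrec$, Theorem \ref{thm4} bounds the expected time spent in homogeneous transient configurations by $e^{o(N^d)}$, uniformly in the initial state. For odd $N$ and $\rho\in(1-2^{1-d},1-2^{-d})$, the conjecture \eqref{eq:conj} can thus hold only if the process is inhomogeneous during almost all of the time interval $[0,e^{cN^d}]$. This is the opposite of the mechanism that motivated it.

We do not prove that homogeneity persists for such long times. Hence \eqref{eq:conj} itself, for unconditioned Bernoulli data, is not decided here for either parity; see Corollary \ref{cor2} and Remark \ref{rem:open}.

\subsubsection*{Ideas of the Proofs}
A box that contains a particle never becomes empty. This was noticed in \cite[proof of Lemma 4.4]{KLS26} and used there at low density. The empty box is thus a forbidden subconfiguration in the sense of Dhar \cite{Dha90,Dha99}. Our starting point is that it matters at high density too. Holes can block one another permanently by forming an alternating pattern. On an odd torus this pattern has a defect in each direction, and the defects meet in an empty box. Lemma \ref{lem:absorbing} shows that above density $1-2^{1-d}$ no absorbing configuration can avoid this box, unless it is full.

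To pass from absorbing configurations to arbitrary recurrent classes, we use one full line to carry holes between parallel hyperplanes. As in \cite{KLS26}, we then examine an extremal reachable configuration. If its holes are unevenly distributed, then one of its hyperplanes contradicts Lemma \ref{lem:absorbing}. Below the threshold, we build a trap from a checkerboard with a staircase-shaped domain wall.

To show that a configuration belongs to the bulk class, we insert its holes one at a time in a suitable order. In dimension two, we run the dynamics backward and let a small favorable region invade the torus, in the manner of a critical droplet in bootstrap percolation \cite{AL88}.

\section{Main Results}\label{sec2}

\begin{notation}
Throughout, $N$ is sufficiently large, and $c,C>0$ are constants that do not depend on $N$. We write $\ii ab=[a,b]\cap\mathbb Z$. \emph{With high probability} means with probability tending to one as $N\to\infty$. Lines and hyperplanes are parallel to the coordinate axes. A set of sites is \emph{full} if it contains no hole, and \emph{empty} if it contains no particle.
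\end{notation}

\subsection{Model}
Let $\Sigma_N=\{0,1\}^{\T_N^d}$, and let $\Sigma_{N,K}$ be the set of configurations with $|\eta|=K$ particles. The FEP $(\eta_t)_{t\ge0}$ has generator
\[
\mathcal L_Nf(\eta)=\sum_{\bm x\in\T_N^d}\ \sum_{\bm v\in\{\pm\bm e_1,\dots,\pm\bm e_d\}}\eta(\bm x-\bm v)\eta(\bm x)(1-\eta(\bm x+\bm v))\bigl(f(\eta^{\bm x,\bm x+\bm v})-f(\eta)\bigr),
\]
where $\eta^{\bm x,\bm y}$ is $\eta$ with the values at $\bm x$ and $\bm y$ exchanged. We denote by $\mathbb P^N_\mu$ its law from the initial distribution $\mu$, by $\nu_\rho$ the Bernoulli product measure of density $\rho$, and by $\ttr$ the hitting time of the set of recurrent states.

We usually follow the holes. In these terms the rule reads
\begin{equation}\label{eq:rule}
\text{a hole can move from $\bm x$ to $\bm x+\bm v$ if and only if $\bm x+\bm v$ and $\bm x+2\bm v$ are occupied.}
\end{equation}
We say that $\eta$ \emph{leads to} $\xi$ if a finite, possibly empty, sequence of legal jumps turns $\eta$ into $\xi$. A legal path of the lower-dimensional FEP can be performed inside any line or hyperplane, whatever the rest of the configuration is. In particular, a hole that is alone in a line or hyperplane can be moved anywhere in it.

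A \emph{box} is a set $\bm x+\{0,1\}^d$, and a configuration is \emph{box-free} if no box is empty. A \emph{row} is a line $\T_N\times\{\bm y\}$ with $\bm y\in\T_N^{d-1}$. Put
\[
n:=\lfloor N/2\rfloor-3.
\]
A configuration is \emph{admissible} if each row contains at most $n$ holes. It is \emph{combed} if, in addition, no row contains two adjacent holes.

\begin{lem}\label{lem:basic}
Let $d\ge1$.
\begin{enumerate}
\item A legal jump never makes a box empty. In particular, the set of box-free configurations is closed.
\item A configuration on $\T_N$ with $h<N/2$ holes leads to every configuration with $h$ pairwise non-adjacent holes.
\item An admissible configuration leads to every combed configuration with the same number of particles.
\end{enumerate}
\end{lem}

\begin{proof}
When a particle jumps out of a box, the particle that facilitates the jump lies in that box. This gives (1). Part (2) is from \cite{BESS20}; see also \cite[Lemma 5.3]{KLS26}.

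By (2), part (3) reduces to transferring one hole from a given row to another row that has fewer than $n$ holes. Use (2) to arrange that the first row has a hole in $\{x_1=0\}$ and that no other row does. This hole can then be moved inside $\{x_1=0\}$ to the second row.
\end{proof}

\begin{defn}[Bulk class]\label{def:bulk}
For $N^d-K\le nN^{d-1}$, the \emph{bulk class} $\mathfrak G_{N,K}$ is the communicating class that contains the combed configurations of $\Sigma_{N,K}$.
\end{defn}

By Lemma \ref{lem:basic}, every element of $\mathfrak G_{N,K}$ is box-free, and
\begin{equation}\label{eq:member}
\text{an admissible configuration is in the bulk class if some combed configuration leads to it.}
\end{equation}

\subsection{The Threshold for Recurrence}
Recall $\rrec$ from \eqref{eq:rrec}.

\begin{thm}\label{thm1}
Fix $d\ge2$ and $\epsilon>0$. The following hold for all sufficiently large $N$.
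\begin{enumerate}
\item If $K\ge(\rrec+\epsilon)N^d$, then every box-free configuration of $\Sigma_{N,K}$ leads to a combed one. Consequently $\mathfrak G_{N,K}$ is a recurrent class, and every recurrent configuration of $\Sigma_{N,K}$ outside it has an empty box.
\item If $K\le(\rrec-\epsilon)N^d$, then every admissible configuration of $\Sigma_{N,K}$ is transient.
\end{enumerate}
\end{thm}

Above density $1-2^{-d}$, uniqueness of the recurrent class is already given by \cite[Theorem 2.1]{KLS26}. The new range in part (1) is that of odd $N$ and densities in $(1-2^{1-d},1-2^{-d})$. Other recurrent classes do exist in this range. Those constructed in \cite{KLS26} have a translate of $\{-1,0\}^d$ empty, in agreement with the theorem.

\begin{cor}\label{cor1}
Let $d\ge2$, and let $N\to\infty$ through integers of one parity.
\begin{enumerate}
\item If $\rho>\rrec$, then with high probability under $\mathbb P^N_{\nu_\rho}$, either the process eventually enters the bulk class and stays there, or some box is empty at all times $t\ge0$.
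\item If $1/2<\rho<\rrec$, then $\ttr>cN/\log N$ with high probability under $\mathbb P^N_{\nu_\rho}$, for some $c=c(\rho,d)>0$.
\end{enumerate}
\end{cor}

\begin{proof}
The set of empty boxes can only shrink, so (1) follows from Theorem \ref{thm1}-(1).

For (2) we use \cite[Lemma 5.7]{KLS26}, whose proof does not involve the parity of $N$. It states that if $1\le r<N/4$ is an integer and $\delta:=\exp(12de\,t-r/2)\le\gamma/2$, then the density of a given row at time $t$ differs from $\rho$ by $\gamma$ or more with probability at most $N\delta+2\exp(-\gamma^2N/(8r+2))$. Take $t=cN/\log N$ and $r=\lceil24de\,t+2(d+4)\log N\rceil$, with $\gamma$ and then $c$ small. By a union bound over the rows, with high probability $\eta_t$ satisfies the hypotheses of Theorem \ref{thm1}-(2).
\end{proof}

\subsection{Description of the Bulk Class}
In the next definition we identify $\T_N$ with $\ii1N$, and call a row \emph{outer} if one of its coordinates $x_2,\dots,x_d$ equals $N$.

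\begin{defn}[Framed configurations]\label{def:framed}
A configuration is \emph{framed} if
\begin{enumerate}[label=(F\arabic*)]
\item all outer rows are full, and
\item in each row and for each $j$, the $j$-th hole from the right, if there is one, has $x_1\le N-2j-5$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm2}
Let $d\ge2$. Every framed box-free configuration belongs to the bulk class. In particular, fix $R\ge2$ and $\epsilon>0$, let $N$ be large, and let $1/2+\epsilon\le K/N^d\le1-\epsilon$. Then a pattern on $\ii1R^d$ occurs in some element of $\mathfrak G_{N,K}$ if and only if it contains no empty box.
\end{thm}

Some condition beyond box-freeness is needed. For $d=2$, the winding set $\{x_1-x_2\in\{0,1\}\}$ contains no box. Yet it can never become empty, because a hole that has just moved lies between two particles. In dimension two, obstructions of this kind are atypical. Let $\nu^\circ_\rho$ be $\nu_\rho$ conditioned on being box-free.

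\begin{thm}\label{thm3}
Let $d=2$ and $\rho>1/2$. With high probability, $\eta\sim\nu_\rho$ is such that every box-free configuration $\xi\ge\eta$ belongs to $\mathfrak G_{N,|\xi|}$. Moreover,
\[
\lim_{\substack{N\to\infty\\ N\ \text{odd}}}\mathbb P^N_{\nu^\circ_\rho}[\ttr=0]=1.
\]
\end{thm}

\begin{remark}
Every dimension has a natural initial law with this behavior. Take independent rows, each with $\lceil\rho N\rceil$ particles and distributed according to the stationary law of the one-dimensional FEP. For $\rho\in(1-2^{1-d},1-2^{-d})$, Theorem \ref{thm1} shows that this configuration is recurrent when $N$ is odd and transient when $N$ is even.
\end{remark}

\subsection{Consequences for the Transience Time}
For $\theta<1/2$ and an integer $L$, call a configuration \emph{$(L,\theta)$-homogeneous} if, in every interval of at least $L$ sites of a row, the proportion of holes is at most $\theta$. This only asks that long pieces of rows be uniformly supercritical for the one-dimensional FEP. Under $\nu_\rho$ it holds with high probability if $\theta>1-\rho$ and $L\ge C\log N$.

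\begin{thm}\label{thm4}
Fix $d\ge2$, $\epsilon>0$ and $\theta<1/2$. There is $C>0$ such that, whenever $C\le L\le N/C$ and $|\eta|\ge(\rrec+\epsilon)N^d$,
\[
\mathbb E^N_\eta\left[\int_0^{\ttr}\mathbf 1\{\eta_t\text{ is $(L,\theta)$-homogeneous}\}\,{\rm d}t\right]\le\exp\bigl(CL^2N^{d-1}\log N\bigr).
\]
\end{thm}

\begin{cor}\label{cor2}
Let $d\ge2$, $\rho\in(1-2^{1-d},1-2^{-d})$ and $\theta\in(1-\rho,1/2)$. Let $T_N\ge\exp(N^{d-1/4})$, and put
\[
\delta_N:=\frac1{T_N}\int_0^{T_N}\mathbb P^N_{\nu_\rho}\bigl[\eta_t\text{ is not $(\lceil N^{1/3}\rceil,\theta)$-homogeneous}\bigr]\,{\rm d}t.
\]
Then
\[
\mathbb P^N_{\nu_\rho}[\ttr\le T_N/2]\le2\delta_N+o(1)\quad\text{for even }N,
\qquad
\mathbb P^N_{\nu_\rho}[\ttr>T_N]\le\delta_N+o(1)\quad\text{for odd }N.
\]
\end{cor}

\begin{proof}
The density of $\eta_0$ converges to $\rho$ in probability, and homogeneous configurations are admissible. For even $N$, Theorem \ref{thm1}-(2) then shows that, with high probability, $\eta_t$ is never homogeneous after time $\ttr$. This gives the first bound.

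For odd $N$, on the event $\{\ttr>T_N\}$, at each time in $[0,T_N]$ the configuration is either not homogeneous, or homogeneous and transient. By Theorem \ref{thm4}, the expected time of the second kind is $o(T_N)$.
\end{proof}

\begin{remark}\label{rem:open}
We expect that $\delta_N\to0$ for $T_N=e^{cN^d}$ with $c$ small, but we have no proof. By Corollary \ref{cor2}, this would make \eqref{eq:conj} true along even $N$ and false along odd $N$ in this range of densities. We conjecture that \eqref{eq:conj} is correct once $1-2^{-d}$ is replaced by $\rrec$, and that $\ttr$ is poly-logarithmic above $\rrec$.
\end{remark}

\subsubsection*{Organization of the Paper}
Theorem \ref{thm1} is proved in Section \ref{sec3}, Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec4}, and Theorem \ref{thm4} in Section \ref{sec5}.

\section{The Parity Obstruction and Proof of Theorem \ref{thm1}}\label{sec3}

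\subsection{Absorbing Configurations on Odd Tori}
Parity enters through the following fact.
\begin{equation}\label{eq:odd}
\parbox{0.85\textwidth}{If a nonempty subset of an odd cycle has no two adjacent points, then one of its points is followed by two points outside it.}
\end{equation}
Note also that a configuration is absorbing if and only if each line is full or has no two adjacent particles. In dimension one, a hyperplane is a single site.

\begin{lem}\label{lem:absorbing}
Let $k\ge1$, and let $\zeta$ be an absorbing configuration on $\T_N^k$.
\begin{enumerate}
\item If $\zeta$ has fewer than $2^{1-k}N^k$ holes, then it has a full hyperplane orthogonal to each axis.
\item If $N$ is odd, $\zeta$ is box-free, and $\zeta$ has a full hyperplane orthogonal to each axis, then $\zeta$ is full.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An absorbing configuration on $\T_N^j$ that is not full has at least $(N/2)^j$ holes. Indeed, a line through a hole contains at least $N/2$ holes, and induction applies to the orthogonal hyperplane through each of them. Hence, if no hyperplane orthogonal to some axis is full, then $\zeta$ has at least $N(N/2)^{k-1}$ holes.

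(2) We use induction on $k$. For $k=1$, no two holes are adjacent. Since $N$ is odd, two particles are adjacent, so $\zeta$ is full.

Let $k\ge2$ and $P_z=\{x_k=z\}$. If two consecutive $P_z$ are full, then all lines parallel to $\bm e_k$ are full, and we are done. Otherwise, by \eqref{eq:odd}, we may assume that $P_0$ is full and that $P_1$ and $P_2$ are not. A line parallel to $\bm e_k$ that is occupied in $P_1$ is full. So every hole of $P_2$ is adjacent to a hole of $P_1$, and $P_2$ must be box-free in dimension $k-1$. It is also absorbing, and it inherits a full hyperplane orthogonal to each of its axes. By induction $P_2$ is full, a contradiction.
\end{proof}

\subsection{Above the Threshold: The Bulk Class Is Recurrent}

\begin{prop}\label{prop:forward}
Fix $d$ and $\theta>0$, and let $N$ be sufficiently large. A configuration $\eta$ on $\T_N^d$ with at most $\theta N^d$ holes leads to a combed configuration in each of the following cases:
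\begin{enumerate}[label=(\Alph*)]
\item $d\ge1$ and $\theta<2^{-d}$;
\item $d\ge2$, $\theta<2^{1-d}$, $N$ is odd, and $\eta$ is box-free.
\end{enumerate}
\end{prop}

\begin{proof}
For $d=1$, case (A) follows from Lemma \ref{lem:basic}-(2). Let $d\ge2$ and assume case (A) in dimension $d-1$. We prove both cases in dimension $d$.

Call $\{x_d=z\}$ the \emph{slice} at height $z$, and $\{\bm u\}\times\T_N$ the \emph{column} $\bm u\in\T_N^{d-1}$. Choose $\theta'\in(\theta,2^{1-d})$, with $\theta'>2\theta$ in case (A). Put $M=\lfloor\theta'N^{d-1}\rfloor$, so that $M\ge\theta N^{d-1}+1$. A slice is \emph{light} if it has at most $M$ holes, and \emph{heavy} otherwise.

By the induction hypothesis and Lemma \ref{lem:basic}-(3), jumps inside a slice with at most $M+1$ holes lead to any combed configuration of that slice with the same number of holes. It therefore suffices to reach a configuration whose slices are all light. Translates of a combed configuration are combed, and $2(M+1)<N^{d-1}$. Choosing a suitable translate gives the following property.
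\begin{equation}\label{eq:control}
\parbox{0.85\textwidth}{In a slice with at most $M+1$ holes, internal jumps can make any two prescribed sites occupied. If the slice has a hole, they can instead make any prescribed site vacant.}
\end{equation}

\smallskip\noindent\emph{Step 1: A full column.}
Some column $\bm u_0$ has at most $\theta N<N/2$ holes. If it has a hole, we can perform the following \emph{discharge}. Choose a slice with at most $\theta N^{d-1}$ holes outside column $\bm u_0$; one exists by averaging. By Lemma \ref{lem:basic}-(2), jumps in the column bring one of its holes into this slice. Then fill that site using \eqref{eq:control}.

A discharge removes one hole from the column. It leaves the receiving slice light, and it changes no other slice outside the column. Repeating it makes column $\bm u_0$ full.

Let $\Psi$ be the total number of holes in heavy slices. Among the configurations that are reachable from $\eta$ and have column $\bm u_0$ full, call those that minimize $\Psi$ \emph{optimal}. Suppose, for a contradiction, that the minimum is positive.

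\smallskip\noindent\emph{Step 2: Structure of optimal configurations.}
Consider an optimal configuration, a light slice $z$, an adjacent slice $z'$, and a column $\bm u$. We claim:
\begin{equation}\label{eq:pump}
\text{if $z'$ is light or $(\bm u,z')$ is occupied, then column $\bm u$ has no hole in a heavy slice.}
\end{equation}
Suppose it has such a hole. Then $\bm u\ne\bm u_0$, and by symmetry we may take $z'=z-1$. Use \eqref{eq:control} to occupy $\bm u$ and $\bm u_0$ in every light slice. Column $\bm u$ is now occupied at heights $z-1$ and $z$, and its first hole above $z$ lies in a heavy slice. By \eqref{eq:rule}, this hole can move down to height $z$.

Slice $z$ now has between $1$ and $M+1$ holes. Use \eqref{eq:control} to vacate $(\bm u_0,z)$, and discharge. Column $\bm u_0$ is full again, a heavy slice has lost a hole, and every light slice is still light. Thus $\Psi$ has decreased, which proves \eqref{eq:pump}.

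By \eqref{eq:pump}, no two light slices are adjacent. At least $N/2$ slices are then heavy, so there are more than $\theta'N^d/2$ holes. In case (A) this is the desired contradiction.

From now on we are in case (B). We record a second consequence of \eqref{eq:pump}.
\begin{equation}\label{eq:same}
\parbox{0.85\textwidth}{In an optimal configuration, all slices adjacent to a light slice have the same set of occupied columns, and these columns are occupied in every heavy slice.}
\end{equation}
Fix an optimal configuration $\xi$, and let $X\subset\T_N^{d-1}$ be this set of columns. Note that $\bm u_0\in X$. A light slice exists by averaging. By \eqref{eq:odd}, we may assume that slice $0$ is light and that slices $-1$, $1$ and $2$ are heavy.

\smallskip\noindent\emph{Step 3: Starting from $\xi$, jumps inside a single heavy slice never vacate a site of $X$.}
Otherwise, consider the first jump that does. If it vacates $\bm u_0$, a discharge decreases $\Psi$. If it vacates some other $\bm u\in X$, the new configuration is optimal and has the same light slices. One of the slices $\pm1$ is unchanged, and so is occupied at $\bm u$. This contradicts \eqref{eq:same}.

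Applied to slice $1$, this shows that $\mathbf 1_X$ is an absorbing configuration on $\T_N^{d-1}$.

\smallskip\noindent\emph{Step 4: $X$ contains a hyperplane orthogonal to each axis of $\T_N^{d-1}$.}
Let $\bm u\notin X$, and let $\ii ab$ be a maximal interval of heights of heavy slices. Column $\bm u$ is vacant at heights $a$ and $b$. As long as it has two adjacent particles in $\ii ab$, let the top particle of their run jump upward.

Such a jump moves a hole between two heavy slices. So $\Psi$ does not increase, and it would decrease if a slice became light. Hence the configuration stays optimal, with the same heavy slices. The site at height $a$ stays vacant, and so by \eqref{eq:same} does the site at height $b$.

The procedure therefore stays within $\ii ab$ and terminates. It ends with no two adjacent particles there and with both endpoints vacant. Thus column $\bm u$ of $\xi$ has at least $(b-a+2)/2$ holes in $\ii ab$. Summing over the intervals, it has at least $N/2$ holes. It follows that
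\[
|\T_N^{d-1}\setminus X|\le2\theta N^{d-1}<2^{2-d}N^{d-1},
\]
and Lemma \ref{lem:absorbing}-(1) with $k=d-1$ gives the claim.

\smallskip\noindent\emph{Step 5: Conclusion.}
By \eqref{eq:same}, each hole of slice $2$ lies above a hole of slice $1$. Since $\xi$ is box-free, slice $2$ is box-free in dimension $d-1$.

Inside slice $2$, let particles jump in the directions $+\bm e_1,\dots,+\bm e_{d-1}$ for as long as possible. By Step 3, no particle enters or leaves the hyperplanes of Step 4. No particle can wind around the torus, so the procedure terminates. At the end, each line of the slice is full or has no two adjacent particles.

The slice is now absorbing, box-free, and full on $X$. By Lemma \ref{lem:absorbing}-(2) it is full, although it is heavy. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}-(1)]
The first assertion is Proposition \ref{prop:forward}. Any configuration reachable from $\mathfrak G_{N,K}$ is box-free, and hence leads back to $\mathfrak G_{N,K}$. So this class is recurrent. A recurrent box-free configuration leads to $\mathfrak G_{N,K}$, and therefore belongs to it.
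\end{proof}

\subsection{Below the Threshold: A Reachable Trap}
For odd $N$ we need an approximate checkerboard whose holes can be inserted one after another.

\begin{lem}\label{lem:wall}
For odd $N$ there is a set $I\subset\T_N^2$ of $N^2/2+O(N)$ pairwise non-adjacent sites, and an ordering of $I^c$, with the following property. For each $\bm y\in I^c$ there is a unit vector $\bm v$ such that $\bm y-\bm v\in I$, and $\bm y+\bm v$ is either in $I$ or later than $\bm y$.
\end{lem}

\begin{proof}
Define $(s_j)_{j\in\mathbb Z}$ by $s_0=0$, $s_1=3$, $s_2=6$ and $s_{j+3}=s_j+N$. All increments are odd and at least $3$. Let $W\subset\mathbb Z^2$ be the staircase path with successive corners
\[
\dots,\ (s_j,s_j),\ (s_{j+1},s_j),\ (s_{j+1},s_{j+1}),\ \dots
\]
On $W$ we have $0\le y_1-y_2\le N-6$, so the \emph{walls} $W_k=W+(kN,0)$ are at distance at least $6$ from one another. Let $I$ consist, for each $k$, of the sites strictly between $W_k$ and $W_{k+1}$ with $y_1+y_2\equiv k\pmod 2$.

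Since $N$ is odd, $I$ is invariant under translation by $(N,0)$ and by $(N,N)$. It therefore defines a subset of $\T_N^2$, which has the stated size and no two adjacent sites. Near $W$, it consists of the even sites below $W$ and the odd sites above $W$.

Order $I^c$ by listing first the corners of the wall, then the other sites of the wall, and then the remaining sites. We check the three types in turn.
\begin{itemize}
\item For $\bm y=(s_j,s_j)$ take $\bm v=\bm e_1$, and for $\bm y=(s_{j+1},s_j)$ take $\bm v=-\bm e_1$. In both cases $\bm y-\bm v\in I$, and $\bm y+\bm v$ is a site of the wall that is not a corner.
\item Any other site of the wall has two neighbors on opposite sides of the wall. They have the same parity, so exactly one is in $I$. The other is of the third type.
\item Let $\bm y\notin I$ be off the wall. Its neighbors off the wall are in $I$. The only sites off the wall that are adjacent to it along both axes are $(s_j+1,s_j-1)$ and $(s_{j+1}-1,s_j+1)$, and these belong to $I$. So along some axis both neighbors of $\bm y$ are in $I$.\qedhere
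\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}-(2)]
If $d=2$ and $N$ is odd, there are no admissible configurations at these densities. In the other cases let $E\subset\T_N$ be the set of even integers in $\ii0{N-1}$, and define $D\subset\T_N^{d-1}$ by
\[
D=E^{d-1}\quad\text{for even }N,\qquad D=I^c\times E^{d-3}\quad\text{for odd }N.
\]
Then $n|D|=(1-\rrec+o(1))N^d$. On any line that meets $E\times D$, the sites outside $E\times D$ are pairwise non-adjacent. By \eqref{eq:rule}, once $E\times D$ is empty it stays empty, and the configuration is never admissible again. It therefore suffices to show that an admissible $\eta\in\Sigma_{N,K}$ leads to a configuration in which $E\times D$ is empty.

The set $D$ can be ordered so that each $\bm y\in D$ has a unit vector $\bm v$ with $\bm y-\bm v\notin D$, and with $\bm y+\bm v$ either outside $D$ or later than $\bm y$. For even $N$ any ordering works. For odd $N$ this follows from Lemma \ref{lem:wall}.

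The number of holes of $\eta$ lies between $n|D|+8dN^{d-1}$ and $nN^{d-1}$. By Lemma \ref{lem:basic}-(3), we can reach a combed configuration in which each row $\bm y\in D$ has its holes exactly at $0,2,\dots,2n-2$, and each other row has at least $8d$ holes. In each row $\bm y\in D$, at most four positions $s\in E$ remain to be vacated.

Treat the rows $\bm y\in D$ in order. For each remaining position $s$, use Lemma \ref{lem:basic}-(2) in row $\bm y-\bm v$ to place a hole at $(s,\bm y-\bm v)$. If $\bm y+\bm v\notin D$, use the same lemma to place a particle at $(s,\bm y+\bm v)$. If $\bm y+\bm v\in D$, that row has not been treated yet, so this site is already occupied. The hole can now move to $(s,\bm y)$.

A row outside $D$ gives away at most $8(d-1)$ holes, so a hole is always available. At the end, $E\times D$ is empty.
\end{proof}

\section{Building Configurations and Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec4}

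\subsection{Framed Configurations}

\begin{lem}\label{lem:peel}
Let $A\subset\mathbb Z^k$ be finite and nonempty, and suppose that it contains no box. Then there are $\bm x\in A$ with maximal first coordinate and $i\in\ii1k$ such that $\bm x-\bm e_i\notin A$ and $\bm x+j\bm e_i\notin A$ for all $j\ge1$.
\end{lem}

\begin{proof}
Let $T$ be the set of points of $A$ with maximal first coordinate. If $\bm x-\bm e_1\notin A$ for some $\bm x\in T$, take $i=1$. This always happens when $k=1$. Otherwise $T-\bm e_1\subset A$, so $T$ contains no box of dimension $k-1$. We then apply induction to $T$ inside its hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\eta$ be framed and box-free. It is admissible by (F2). Define $\zeta$ by replacing, in each row, the $j$-th hole from the right with a hole at position $N-2j$, called its \emph{partner}. The configuration $\zeta$ is combed. By \eqref{eq:member}, it suffices to show that $\zeta$ leads to $\eta$.

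Regard the holes of $\eta$ as a subset of $\ii1{N-1}^d\subset\mathbb Z^d$. Applying Lemma \ref{lem:peel} repeatedly, list them as $\bm x^1,\bm x^2,\dots$ so that $\bm x^k$ is a point provided by the lemma for $\{\bm x^1,\dots,\bm x^k\}$. First coordinates are nondecreasing along this list. Starting from $\zeta$, we move the partners to $\bm x^1,\bm x^2,\dots$ in this order.

Suppose that $\bm x^1,\dots,\bm x^{k-1}$ are in place. Write $\bm x^k=(s,\bm y)$, and let $i$ be the index given by the lemma. The holes already placed have first coordinate at most $s$. By (F2), the partners still waiting have first coordinate in $\ii{s+5}{N-2}$. The partner of $\bm x^k$ is the leftmost waiting hole of row $\bm y$, so it can move to $(s+1,\bm y)$.

If $i=1$, then $(s-1,\bm y)$ is occupied, and one more step brings the hole to $\bm x^k$.

If $i\ge2$, let $\bm y'$ be the outer row obtained from $\bm y$ by setting the coordinate $x_i$ equal to $N$. The hole is alone in $\{x_1=s+1\}$, so it can move to $(s+1,\bm y')$. It is then alone in row $\bm y'$, so it can move to $(s,\bm y')$. From there it moves in the direction $-\bm e_i$ to $\bm x^k$. These last steps are legal because, by the choice of $i$, all sites on the way and the site $\bm x^k-\bm e_i$ are occupied. This proves the first assertion.

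Now take a pattern on $\ii1R^d$ with no empty box. Put the remaining holes in non-outer rows that do not meet this cube, at positions of the form $N-2j-5$. There is room for $N^d/2-O(N^{d-1})$ of them. The result is framed and box-free, so the pattern occurs in $\mathfrak G_{N,K}$. The converse holds because all elements of $\mathfrak G_{N,K}$ are box-free.
\end{proof}

\subsection{Typical Configurations in Dimension Two}
Let $d=2$, $\rho>1/2$ and $q=1-\rho$. Positions in a row are integers, read modulo $N$. The \emph{excess} of an interval is its number of particles minus its number of holes.

A position $a$ is \emph{good} for a row if $\ii ab$ has excess at least $20$ for all $b\in\ii{a+19}{a+N-1}$. In particular, $\ii a{a+19}$ is then full.

A \emph{chain} of height $j$, starting at $b_1$, consists of $j$ consecutive rows and positions $b_1,\dots,b_j$ with $|b_{i+1}-b_i|\in\{1,2\}$, such that the $i$-th row has holes at $b_i+1$ and $b_i+2$. Put $\ell=\lceil\log^2N\rceil$ and $k=\lceil\sqrt{\log N}\,\rceil$.

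\begin{lem}\label{lem:events}
The following increasing events hold with high probability under $\nu_\rho$.
\begin{enumerate}[label=(G\arabic*)]
\item In every row, every interval of $\ell^2$ sites contains a good position.
\item There is no chain of height $\ell$.
\item There are $k$ consecutive rows for which $0$ is good, such that no chain through the inner $k-2$ of them starts in $\ii0{\ell^4}$.
\end{enumerate}
\end{lem}

\begin{proof}
The excess is a random walk with positive drift, so a given position is good with probability at least some $c>0$. With high probability, all intervals of at least $\ell$ sites have excess at least $20$. On that event, whether $a$ is good is decided by the $\ell$ sites starting at $a$. An interval of $\ell^2$ sites gives $\ell$ independent attempts, and $N^2(1-c)^\ell\to0$. This proves (G1).

A chain of height $j$ with given rows and a given start exists with probability at most $(4q^2)^j$, and $4q^2<1$. This proves (G2).

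By Harris' inequality \cite{Har60}, a given set of $k$ consecutive rows satisfies (G3) with probability at least
\[
c^k\bigl(1-(\ell^4+1)(4q^2)^{k-2}\bigr)\ge c^k/2.
\]
There are $\lfloor N/k\rfloor$ disjoint such sets, and $c^kN/k\to\infty$. This proves (G3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We show that every box-free $\xi$ satisfying (G1)--(G3) is in the bulk class. Since these events are increasing, this gives the first assertion. Being box-free is also an increasing event. By Harris' inequality, (G1)--(G3) and the event $|\xi|\ge(1/2+\epsilon)N^2$, for small $\epsilon>0$, then hold with high probability under $\nu_\rho^\circ$. The second assertion follows by Theorem \ref{thm1}-(1).

A \emph{backward jump} moves a hole from $\bm x$ to $\bm x+\bm v$ when both $\bm x\pm\bm v$ are occupied. By \eqref{eq:rule}, its inverse is a legal jump. The configuration $\xi$ is admissible by (G1). By \eqref{eq:member}, it suffices to turn $\xi$ into a combed configuration by backward jumps.

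\smallskip\noindent\emph{Combs.}
Between the operations below, each row has the same number of holes as in $\xi$, and is of one of three kinds.
\begin{itemize}
\item It agrees with $\xi$ and has not been treated yet.
\item It has a \emph{comb} $\ii ab$. This means that $a$ is good in $\xi$, that $a+19\le b<a+N$, that $a$ and $b$ are occupied, that no two holes in $\ii ab$ are adjacent, and that the row agrees with $\xi$ outside $\ii ab$.
\item It is \emph{finished}, meaning that it has no two adjacent holes. We then regard its comb as containing every position, and put $b=\infty$.
\end{itemize}
Two adjacent holes in a row are always holes of $\xi$ as well, so the configuration stays box-free. Sliding a hole inside a comb, while keeping the holes non-adjacent and the endpoints occupied, is a backward jump. A comb has excess at least $20$, so by packing its holes toward the two ends we can make any seven consecutive sites of it full. The same is true in a finished row.

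\smallskip\noindent\emph{Extending a comb.}
Let row $r$ have the comb $\ii ab$ with $b<\infty$. If $b+1$ or $b+2$ is occupied, extend the comb to the first such site. If that site is $a+N$, the row is finished.

Suppose instead that both are holes, and that for some $\sigma\in\{\pm1\}$,
\begin{equation}\label{eq:help}
\text{the comb of row $r+\sigma$ contains $\ii{b-3}{b+3}$, and the comb of row $r+2\sigma$ contains $b-1$.}
\end{equation}
Fill these sites, and also $\ii{b-2}b$ in row $r$. Since the configuration is box-free, $(p,r-\sigma)$ is occupied for some $p\in\{b+1,b+2\}$. Backward jumps then move a hole along the path
\[
(p,r)\to(p,r+\sigma)\to(p-1,r+\sigma)\to\cdots\to(b-1,r+\sigma)\to(b-1,r).
\]
Row $r$ now has the comb $\ii ap$, and the other combs are preserved.

We use these extensions in two ways. Write $\ii{a_r}{b_r}$ for the comb of row $r$.
\begin{enumerate}[label=(\roman*)]
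\item \emph{Adding a row.} Suppose that rows $r-2$ and $r-1$ have combs, with $a_{r-2}\le a_{r-1}$. By (G1), start a comb in row $r$ at a good position $a_r\in\ii{a_{r-1}}{a_{r-1}+\ell^2}$. Using \eqref{eq:help} with $\sigma=-1$, extend it until $b_r\ge\min\{b_{r-1},b_{r-2}\}-2$.
\item \emph{Advancing a band.} Consider a band of consecutive rows whose combs share four consecutive positions, and extend them for as long as possible. At the end, $b_{r\pm1}\ge b_r-2$ for each inner row $r$. Otherwise \eqref{eq:help} would hold for the neighbor of $r$ with the smaller value of $b$. Hence either all rows of the band are finished, or no inner row is. In the second case the positions $b_r$ of the inner rows form a chain in $\xi$. Consecutive ones are distinct because $\xi$ is box-free.
\end{enumerate}

\smallskip\noindent\emph{Growth.}
Start with the combs $\ii0{19}$ in the rows given by (G3), and apply (ii). By (G3), all these combs reach position $\ell^4-2k$. Next, add $\ell$ rows by (i). All $k+\ell$ combs now contain $\ii{\ell^3}{\ell^4-2k-2\ell}$. Apply (ii) to this larger band. By (G2), all of its rows become finished. Finally, (i) finishes the remaining rows one after another, and we obtain a combed configuration.
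\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{sec5}

\subsection{Short Paths from Homogeneous Configurations}
To \emph{push} an interval $J$ of a row means to apply $110\to101$ inside $J$, read from left to right, for as long as possible. This takes at most $|J|^2$ jumps. Afterwards no two adjacent particles precede the last hole of $J$. So if $J$ has $h\le|J|/2$ holes, its last $|J|-2h$ sites are occupied.

\begin{lem}\label{lem:short}
Fix $d\ge2$ and $\theta<1/2$. There is $C>0$ such that the following hold if $C\le L\le N/C$ and $\eta$ is $(L,\theta)$-homogeneous.
\begin{enumerate}
\item Any given site can be made occupied by at most $L^2$ jumps.
\item A framed configuration can be reached by at most $CL^2N^{d-1}$ jumps.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), push the interval of $L$ sites that ends at the given site. For (2), we arrange (F1) and then (F2).

\smallskip\noindent\emph{Step 1: Filling the outer rows.}
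Partition $\ii1N$ into intervals with lengths in $[L,2L)$. Their products partition the torus into blocks $J\times Q$, where $J$ is the factor in direction $\bm e_1$. At most $d(N/L)^{d-1}$ blocks meet an outer row, and we treat each of them by jumps inside the block.

Such a block meets at most $d|Q|/L$ outer rows, each with fewer than $L$ holes in $J$. Call a row \emph{interior} if it is indexed by a point of $Q$ that lies on no face of $Q$. Interior rows are not outer, and for large $L$ there are at least $|Q|/2$ of them. We will transfer the holes of the outer rows to the interior rows, at most $2d$ to each.

At all times, then, each row has at most $\theta|J|+2d$ holes in $J$. For large $L$, a push leaves the last two sites of $J$ occupied. Call these sites $s$ and $s+1$.

First push $J$ in every row of the block. Then repeat the following operation. Take the rightmost hole in $J$ of an outer row, and move it right to position $s$. It is now the only hole in $\{s\}\times Q$. Move it to an interior row that has received fewer than $2d$ holes, adjusting one coordinate at a time. The facilitating sites lie in $\{s\}\times Q$ because the target is interior. Finally, push $J$ in the receiving row.

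This takes $O(L^2|Q|)=O(L^{d+1})$ jumps per block, and $O(L^2N^{d-1})$ jumps in total. Now (F1) holds.

\smallskip\noindent\emph{Step 2: Clearing the right ends of the rows.}
Put $\theta'=(\theta+1/2)/2$. For large $L$, each row now has at most $\theta'|J|$ holes in each interval $J$ of the partition. Its last $r$ sites therefore contain at most $\theta'(r+2L)$ holes. Choose an integer $\Lambda=O(L)$ such that $r-2\theta'(r+2L)\ge7$ for all $r\ge\Lambda$. Push the last $\Lambda$ sites of every row. This takes at most $\Lambda^2N^{d-1}$ jumps and preserves (F1).

Suppose that the $j$-th hole from the right in some row is now at position $N-r+1$. Condition (F2) says that $r-2j\ge6$, where $r-2j$ is the excess of particles over holes in the last $r$ sites. For $r\ge\Lambda$ this excess was not changed by the push, so it is at least $7$. For $r<\Lambda$, the first $\Lambda-r$ sites of the pushed interval contain no two adjacent particles, so their excess is at most $1$. The whole interval has excess at least $7$, and hence $r-2j\ge6$.
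\end{proof}

\subsection{Time Spent in Homogeneous Transient States}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $\mathcal H$ be the set of transient $(L,\theta)$-homogeneous configurations in $\Sigma_{N,|\eta|}$, and define
\[
V(\xi):=\#\{\text{empty boxes of }\xi\}+\mathbf 1\{\xi\text{ is transient}\}.
\]
Then $0\le V\le N^d+1$, and by Lemma \ref{lem:basic}-(1) no legal jump increases $V$.

From each $\xi\in\mathcal H$, some path of at most $m:=\lceil CL^2N^{d-1}\rceil$ jumps decreases $V$. If $\xi$ has an empty box, use Lemma \ref{lem:short}-(1) to fill one of its sites. Otherwise, Lemma \ref{lem:short}-(2) leads to a framed box-free configuration. It belongs to the bulk class by Theorem \ref{thm2}, and is recurrent by Theorem \ref{thm1}-(1). The jump chain follows the chosen path with probability at least $p:=(2dN^d)^{-m}$.

Start a trial at the first visit of the jump chain to $\mathcal H$. Start each later trial at the first visit that occurs at least $m$ steps after the start of the previous one. By the strong Markov property, each trial decreases $V$ with conditional probability at least $p$. The expected number of trials is therefore at most $(N^d+1)/p$.

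Each trial accounts for at most $m$ visits to $\mathcal H$. Each visit has mean duration at most $1$, since a transient state has total jump rate at least $1$. Thus
\[
\mathbb E^N_\eta\left[\int_0^\infty\mathbf 1\{\eta_t\in\mathcal H\}\,{\rm d}t\right]\le m\,(N^d+1)\,(2dN^d)^m,
\]
which is at most $\exp(CL^2N^{d-1}\log N)$ after increasing $C$.
\end{proof}

\end{document}
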